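\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\calclayout
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathrm P}
\newcommand{\md}{\mathrm d}
\newcommand{\vv}{\mathrm v}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Front speed under small general noise]{Sharp small-noise asymptotics of the front speed for general noise and non-Lipschitz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the front of an arbitrary $[0,1]$-valued weak solution of
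\[
\partial_tu=\partial_x^2u+f(u)+\e\sigma(u)\dot W .
\]
Under mild conditions on $f$ and $\sigma$ near $0$, its speed for small $\e$ is governed by
$\Lambda(\e)=\sup\{\sqrt{f(z)/z}: z^3f(z)\ge\e^4\sigma(z)^4\}$.
If $f$ and $\sigma$ are continuous and regularly varying with indices $p,\gamma\in(0,1)$, and $p>4\gamma-3$, the speed is asymptotic to $c_{p,\gamma}\Lambda(\e)$. For power laws this is a constant times $\e^{-2(1-p)/(3+p-4\gamma)}$, while for $p\le4\gamma-3$ the speed is infinite. This improves a theorem of Barnes, Mytnik and Sun, who found the order of the speed for Wright--Fisher noise and $p\ge1/2$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
The equation $\partial_tu=\partial_x^2u+f(u)$ of Fisher \cite{Fi} and Kolmogorov, Petrovsky and Piskunov \cite{KPP} describes the spread of a favourable gene. For concave $f$ its front has speed $2\sqrt{f'(0)}$, which is infinite when $f(z)$ behaves like $z^p$ with $p<1$. Random reproduction leads to
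\begin{equation}\label{eq:main}
\partial_tu=\partial_x^2u+f(u)+\e\sigma(u)\dot W,\qquad t\ge0,\ x\in\R,
\end{equation}
where $W$ is a space-time white noise. Brunet and Derrida \cite{BD} proposed that weak noise acts by switching off the drift at low densities. For Lipschitz drifts, their prediction for the speed was proved by Mueller, Mytnik and Quastel \cite{MMQ}.

For the Wright--Fisher coefficient $\sigma(z)=\sqrt{z(1-z)}$ and continuous $|f|\le C\sigma$, Mueller, Mytnik and Ryzhik \cite{MMR} showed that the speed exists and is finite. The work closest to ours is that of Barnes, Mytnik and Sun \cite{BMS}. In the same setting, for non-negative $f$ comparable to $z^p$ near $0$ with $p\in[1/2,1)$, they proved that the speed is of order $\e^{-2(1-p)/(1+p)}$. They also raised the question of more general noise coefficients. Their proof removes the drift by a Girsanov transformation and then uses the log-Laplace equation of super-Brownian motion. The first step needs $p\ge1/2$, and the second needs square-root noise.

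Rougher drifts have since been treated for square-root noise: well-posedness is proved in \cite{BMS2,KT}, and the compact support property in \cite{MW}. These are not results on the speed. For noise $u^\gamma$, $\gamma<1$, without a singular drift, compact support goes back to \cite{MP,Sh,Kr}.

A heuristic suggests the general answer. At height $z$, the drift needs time $z/f(z)$ to change $u$ by order $z$. In time $t$, the noise creates fluctuations of size $\e\sigma(z)t^{1/4}$. So the drift prevails when $z^3f(z)\ge\e^4\sigma(z)^4$, and the speed should be comparable to
\begin{equation}\label{eq:Lambda}
\Lambda(\e):=\sup\Big\{\sqrt{f(z)/z}:\ z\in(0,1],\ z^3f(z)\ge\e^4\sigma(z)^4\Big\}\in[0,\infty].
\end{equation}

\subsection{Main results}
Throughout, $f$ and $\sigma\ge0$ are bounded Borel functions on $[0,1]$ vanishing at $0$ and $1$. A \emph{front solution} is a $[0,1]$-valued weak solution of \eqref{eq:main} whose initial value is continuous, equals $1$ near $-\infty$ and equals $0$ near $+\infty$. Front solutions exist when $f$ and $\sigma$ are continuous. We do not assume that they are unique. Put $R(\phi):=\sup\{x:\phi(x)\ne0\}$ and
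\[
\underline V:=\liminf_{t\to\infty}R(u_t)/t,\qquad \overline V:=\limsup_{t\to\infty}R(u_t)/t .
\]
We use two conditions.
\begin{itemize}
\item[(A1)] There are $z_0\in(0,1)$, $K\ge1$ and $\gamma_0>0$ such that, for $0<y\le z\le z_0$,
\[
0<f(y)\le Kf(z),\qquad 0<K^{-1}(y/z)^{\gamma_0}\sigma(z)\le\sigma(y)\le K\sigma(z).
\]
\item[(A2)] We have $\gamma_0<1$. Moreover, either $f(z)=O(z^{p_0})$ for some $p_0>0$, or $\int_0^{z_0}z^2f(z)\sigma(z)^{-4}\md z<\infty$.
\end{itemize}
For Wright--Fisher noise, (A2) is automatic.

\begin{theorem}\label{thm:1}
Assume (A1).
\begin{itemize}
\item[(a)] There is $C$ such that, for all small $\e$, every front solution satisfies $\underline V\ge C^{-1}\Lambda(C\e)$ a.s. If $\Lambda(C\e)=\infty$, then a.s.\ $R(u_t)=\infty$ for all $t>0$.
\item[(b)] Assume also (A2). For every $\eta>0$ there is $C$ such that, for all small $\e$, every front solution satisfies $\overline V\le(2+\eta)\Lambda(\e/C)$ a.s.
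\end{itemize}
\end{theorem}

Write $V\sim\phi(\e)$ if, for each $\eta>0$ and all small $\e$, every front solution satisfies $(1-\eta)\phi(\e)\le\underline V\le\overline V\le(1+\eta)\phi(\e)$ a.s.

\begin{theorem}\label{thm:2}
Let $f$ and $\sigma$ be continuous and regularly varying at $0$, with indices $p\in(0,1]$ and $\gamma\in(0,1)$ such that $p>4\gamma-3$. If $p=1$, assume that $f(z)/z$ is unbounded. Then
\[
V\sim c_{p,\gamma}\Lambda(\e),
\]
where $c_{p,\gamma}\in(0,\infty)$ depends only on $p$ and $\gamma$, and $c_{1,\gamma}=2$.
\end{theorem}

For $p<1$ the constant, defined in \eqref{eq:c}, is the speed of
\begin{equation}\label{eq:lim}
\partial_tu=\partial_x^2u+u^p+u^\gamma\dot W,\qquad u\ge0 .
\end{equation}
Evaluating \eqref{eq:Lambda} for powers gives the whole phase diagram.

\begin{corollary}
Let $f(z)\asymp z^p$ and $\sigma(z)\asymp z^\gamma$ near $0$, with $p\in[0,1)$ and $\gamma>0$. Put $d:=3+p-4\gamma$, and let $\e$ be small.
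\begin{itemize}
\item[(a)] If $d>0$, then $\underline V$ and $\overline V$ are of order $\e^{-2(1-p)/d}$. If also $p>0$, the coefficients are continuous, $f(z)\sim az^p$ and $\sigma(z)\sim z^\gamma$, then
\[
V\sim c_{p,\gamma}\,a^{2(1-\gamma)/d}\,\e^{-2(1-p)/d}.
\]
\item[(b)] If $d\le0$, then a.s.\ $R(u_t)=\infty$ for all $t>0$.
\end{itemize}
\end{corollary}

Here are two further examples, with continuous coefficients and $\sigma(z)\sim z^\gamma$, $0<\gamma<1$. Let $b>0$. If $f(z)\sim z|\log z|^b$, then $V\sim2(|\log\e|/(1-\gamma))^{b/2}$. If $\gamma>3/4$ and $f(z)\sim z^{4\gamma-3}|\log z|^{-b}$, then $\log\underline V$ and $\log\overline V$ are of order $\e^{-4/b}$.

The proof of Theorem \ref{thm:1}(a) applies to any drift that is at least $f$ on $[0,z_0]$, and that of (b) to any drift that is at most $f$. Thus both halves of \cite[Theorem 1.1]{BMS} are included. We do not prove that $\underline V=\overline V$ at fixed $\e$ for general $\sigma$, and we have no closed formula for $c_{p,\gamma}$ when $p<1$.

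\subsection{Proof strategy}
For the lower bound we keep $u$ above a deterministic barrier on space-time blocks and use a contour argument. Comparison with oriented percolation \cite{Du} was applied to SPDEs in \cite{MT}. Here orthogonality of martingales takes the place of independence.

The main tool is Proposition \ref{prop:hit}, which bounds the probability that a solution enters a parabolic cylinder by its expected mass in a larger one. It starts from Krylov's observation \cite{Kr} that a non-negative local mass cannot have much quadratic variation. We then absorb the drift by an induction on scales, with stopping times of Calder\'on--Zygmund type. A first moment estimate gives Theorem \ref{thm:1}(b).

For Theorem \ref{thm:2} we rescale to \eqref{eq:lim}. Restarting from an envelope, as in \cite{MMQ,BMS}, and subadditivity \cite{Ha} define $c_{p,\gamma}$ and give the upper bound. For the lower bound we show that compactly supported data reach the same speed. The reason is that the solution builds a high region which perturbations from behind cannot cross.

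\subsection{Paper outline}
Section \ref{sec:P} collects preliminaries. Theorem \ref{thm:1} is proved in Sections \ref{sec:L} and \ref{sec:U}, with the hitting estimate postponed to Section \ref{sec:H}. Section \ref{sec:S} derives Theorem \ref{thm:2} from two propositions, which are proved in Sections \ref{sec:C} and \ref{sec:G}.

\section{Preliminary}\label{sec:P}
Let $G_{s,y;t,x}$ and $P_t$ be the heat kernel and the semigroup of $\partial_x^2$, and let $\cH:=\partial_t-\partial_x^2$. We use
\begin{equation}\label{eq:G}
\iint(G_{s,y;t,x}-G_{s,y;t',x'})^2\md s\md y\le C(|x-x'|+|t-t'|^{1/2}).
\end{equation}
Let $\mathcal C_{\rm tem}$ be the space of continuous functions that grow more slowly than every exponential. A continuous adapted $\mathcal C_{\rm tem}$-valued process $w$ is a \emph{solution with coefficients $(b,a)$} if $b,a$ are predictable random fields and
\[
w_{t,x}=P_tw_0(x)+\iint_0^tG_{s,y;t,x}\big(b_{s,y}\md s\md y+a_{s,y}W(\md s\md y)\big).
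\]
All fields below are locally bounded, and their moments grow at most polynomially in $x$, locally uniformly in $t$. For $r,h>0$,
\begin{equation}\label{eq:scale}
h^{-1}w_{r^2t,rx}\ \text{ is a solution with coefficients }\ (r^2h^{-1}b,\ r^{1/2}h^{-1}a).
\end{equation}

We take the following standard facts from \cite[Sections 2 and 6]{Sh}.
\begin{itemize}
\item[(F1)] The mild form, the weak form and the martingale problem are equivalent. In particular, given the past at a finite stopping time, a solution of an autonomous equation continues as a solution.
\item[(F2)] For coefficients of linear growth, Gronwall's lemma, the Burkholder inequality and \eqref{eq:G} bound all moments of $w$ and of the increments of $w-P_tw_0$. This gives tightness. When continuous coefficients converge locally uniformly, limit points solve the limiting martingale problem.
\item[(F3)] Let $A(t,x,w,\omega)$ and $B(t,x,w,\omega)$ be predictable, continuous in $(x,w)$, and Lipschitz and of linear growth in $w$ with deterministic constants. Given $W$ and $w_0$, there is a unique solution with coefficients $(B,A)$. It is non-negative if $w_0\ge0$ and $A(t,x,0)=0\le B(t,x,0)$.
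\end{itemize}
Weak existence for \eqref{eq:lim}, and for \eqref{eq:main} with continuous coefficients, follows from (F2) and (F3).

\begin{lemma}[Barrier]\label{lem:bar}
Let $\cO=\{0\le t\le t_1,\ \alpha_t\le x\le\beta_t\}$, with $\alpha<\beta$ continuous. Let $\xi,\bar\xi$ be continuous functions on $\cO$, with $\xi$ smooth away from the lateral sides. For a solution $w$ with coefficients $(b,a)$, let $Z$ be a continuous version of $\iint_0^tG\,a\1_{\cO}\1_{w<\bar\xi}\,\md W$. Then the following holds a.s. Suppose that $w>\xi+Z$ on the bottom and the lateral sides, and that $w<\bar\xi$ and $b>\cH\xi$ near every point where $w=\xi+Z$. Then $w>\xi+Z$ on $\cO$.
\end{lemma}
\begin{proof}
A stochastic integral vanishes a.s.\ on the event that its quadratic variation does. Applying this to countably many test functions shows that a.s.\ $\cH(w-Z)=b$, as distributions, in the interior of $\cO\cap\{w<\bar\xi\}$. Consider an earliest zero of $w-Z-\xi$. On a small backward cylinder this function is non-negative and solves the heat equation with a positive source. So it is positive at the top, a contradiction.
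\end{proof}

\section{Proof of Theorem \ref{thm:1}(a)}\label{sec:L}
\begin{proposition}\label{prop:low}
For every $\vv\in(0,2)$ there are $\theta,\delta,c\in(0,1)$ with the following property. Let $z,\lambda,r>0$, and let $u\ge0$ be a solution with coefficients $(b,a)$ and $u_0\ge z$ on $[0,r]$. Suppose that
\[
b\ge0\ \text{ and }\ a^2\le\delta^2\lambda z^2\ \text{ where }u\le z,\qquad b\ge\lambda^2u\ \text{ where }\theta z\le u\le z .
\]
Then there is a stopping time $\zeta$ with
\[
\P(t\le\zeta<\infty)\le c^{-1}e^{-c(\lambda r+\lambda^2t)},\qquad t\ge0,
\]
such that on $\{\zeta=\infty\}$, for every $t\ge0$, we have $u_t\ge cz$ on some interval of length $c/\lambda$ in $[\vv\lambda t,\infty)$.
\end{proposition}
\begin{proof}
By \eqref{eq:scale} we may take $z=\lambda=1$.

\emph{Step 1.} Choose $\alpha,\omega>0$ and $\rho'$ with $\rho:=\vv^2/4+\omega^2+\alpha<\rho'<1$. On $\cO:=\{0\le t\le1,\ 0\le x-\vv t\le\pi/\omega\}$ define
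\[
\psi:=\kappa e^{\alpha t-\vv(x-\vv t)/2}\sin\big(\omega(x-\vv t)\big),\qquad\chi:=\psi+\psi^2 .
\]
Then $\cH\chi=\rho\psi(1+2\psi)-2(\partial_x\psi)^2$. Fix $\kappa>0$ so small that $\chi\le1/2$ and $\cH\chi\le\rho'\chi$. Since $\partial_x\psi\neq0$ where $\psi=0$, there is $\theta>0$ such that $\cH\chi<0$ wherever $\chi\le2\theta$. Fix $d>0$ with $3d<(1-\rho')\theta$ and $4d<\max\chi_{0,\cdot}$, and put $\xi:=\chi-2d$. The set $\{\xi_{0,\cdot}\ge0\}$ is a compact subset of $(0,\pi/\omega)$, on which $\chi_{1,\vv+y}>\chi_{0,y}$. So there is $s\in(0,d]$ such that
\begin{equation}\label{eq:shift}
\xi_{1,\vv+is+y}-s\ge\xi_{0,y}\qquad\text{if }\xi_{0,y}\ge0,\ i\in\{0,1\}.
\end{equation}

\emph{Step 2.} Take $Z$ from Lemma \ref{lem:bar} with $\bar\xi=1$. Suppose that $u_0>\xi_0$ on the bottom and $|Z|\le s$ on $\cO$. On the lateral sides $\xi+Z<0\le u$. Where $u=\xi+Z$ we have $\chi-3d\le u<1$. If $\chi\le2\theta$ there, then $b\ge0>\cH\chi$ nearby. Otherwise $u>\theta\vee\rho'\chi$, and $b\ge u>\cH\chi$ nearby. Hence $u>\xi-s$ on $\cO$.

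Attach to each site $(n,i)\in\mathbb Z_+\times\mathbb Z$ the block $\cO+(n,\vv n+si)$, with its own stochastic convolution $Z$. Call the site \emph{open} if $|Z|\le s$ on the block. If $r<\pi/\omega$, take $\zeta=0$. Otherwise put $m:=1+\lfloor(r-\pi/\omega)/s\rfloor$ and declare the sites $(0,i)$, $0\le i<m$, \emph{wet}. If $(n,i)$ is wet and open, declare $(n+1,i)$ and $(n+1,i+1)$ wet. By \eqref{eq:shift} and induction, $u$ exceeds the translate of $\chi-3d$ on every wet open block. So the first level $\zeta$ without a wet site is a stopping time with the required property on $\{\zeta=\infty\}$.

\emph{Step 3.} Since $Z$ vanishes on the bottom of its block, the Sobolev embedding of $W^{3/20,20}$ gives
\[
\sup|Z|^{20}\le C\iint|Z_{\mathbf x}-Z_{\mathbf x'}|^{20}|\mathbf x-\mathbf x'|^{-5}\md\mathbf x\md\mathbf x' .
\]
Take $k$ blocks with disjoint interiors and a pair of points in each. By \eqref{eq:G}, the increments $M_j:=(Z^j_{\mathbf x_j}-Z^j_{\mathbf x'_j})/(C\delta|\mathbf x_j-\mathbf x_j'|^{1/4})$ are terminal values of orthogonal martingales with quadratic variation at most $1$. Thus $\E e^{\sum\pm M_j}\le e^{k/2}$, and averaging over signs gives $\E\prod\cosh M_j\le e^{k/2}$. It follows that $\E\prod_j\sup|Z^j|^{20}\le(C\delta^{20})^k$. Each block meets boundedly many others. Hence, for small $\delta$, any $k$ given sites are all closed with probability at most $6^{-4k}$.

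\emph{Final step.} Draw $(n,i)$ as the unit square centred at $(n-i,i)$. If $\zeta<\infty$, the outer boundary of the wet squares is a closed lattice path through a fixed edge, of length $l\ge m\vee\zeta$. Half of its edges face north or east, and each such edge belongs to a closed wet site. So the path determines at least $l/4$ closed sites. There are at most $3^l$ paths, whence $\P(t\le\zeta<\infty)\le\sum_{l\ge m\vee t}2^{-l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(a)]
Take $\vv=1$. Let $y\le\theta z_0$ satisfy $y^3f(y)\ge(C\e)^4\sigma(y)^4$, and put $z:=y/\theta$ and $\lambda^2:=f(y)/(Kz)$. By (A1), $f\ge\lambda^2z$ on $[\theta z,z]$, and
\[
\e^4\sup_{[0,z]}\sigma^4\le K^8\theta^{-4\gamma_0}\e^4\sigma(y)^4\le K^9\theta^{3-4\gamma_0}C^{-4}\lambda^2z^4 .
\]
So Proposition \ref{prop:low} applies if $C$ is large. Using longer and longer intervals on which $u_0=1$, we get $\underline V\ge(\theta f(y)/(Ky))^{1/2}$ a.s. For small $\e$ the choice $y=\theta z_0$ is allowed, and $f(y)/y$ is bounded on $[\theta z_0,1]$. This gives the bound, after increasing $C$.

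If $\Lambda(C\e)=\infty$, fix an interval $[x_0,x_0+1]$ on which $u_0=1$ and let $\lambda\to\infty$. Then $\P(R(u_t)\ge x_0+\lambda t\text{ for all }t)\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}(b)}\label{sec:U}
The hitting estimate will also be applied to differences of solutions, so we state it in general form. Let $\bar\gamma\in[1/2,1)$. Let $\varsigma:(0,z_0]\to(0,\infty)$ be non-decreasing, with $\varsigma(z)/z^{\bar\gamma}$ non-increasing. Then $\ell(z):=z^2/\varsigma(z)^2$ increases continuously from $0$, and its inverse $h$ satisfies
\begin{equation}\label{eq:h}
(r'/r)^{1/(2-2\bar\gamma)}\le h(r')/h(r)\le(r'/r)^{1/2},\qquad r'\le r\le\ell(z_0).
\end{equation}
Let $g:\R_+\to\R_+$ be Borel with $g(0)=0$, and put
\[
\delta(r):=r^2\sup_{z\ge0}\frac{g(z)}{z\vee h(r)} .
\]
Let $w\ge0$ be a solution whose coefficients satisfy
\begin{equation}\label{eq:w}
b\le g(w),\qquad |a|\ge\varsigma(w)\ \text{ where }0<w\le z_0 .
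\end{equation}

The \emph{cylinder} with top $(t,x)$ and radius $r$ is $Q=(t-r^2,t]\times(x-r,x+r]$. We write $\alpha Q$ for the one with the same top and radius $\alpha r$. Call $Q$ \emph{admissible} if $t\ge r^2$, or if $w_0=0$ on $(x-r,x+r]$. In the latter case we extend $w,a,b$ by zero to negative times. For a set $B$ and a stopping time $\tau\le\infty$, put
\[
m_B(\tau):=\iint_Bw_{s,y}\1_{s\le\tau}\,\md s\md y .
\]

\begin{proposition}\label{prop:hit}
Let $L\le\ell(z_0)$. Assume that $g(z)=O(z^{p_0})$ at $0$ for some $p_0>0$, or that $\sum_j\delta(8^{-j}L)<\infty$. There are $\delta_*,\vartheta\in(0,1)$ and $C_1\ge1$, depending only on $\bar\gamma$ (and on $p_0$ in the first case), such that the following holds if $\sup_{r\le L}\delta(r)\le\delta_*$. For every admissible $Q$ of radius $L$ and every stopping time $\tau$:
\begin{enumerate}
\item $\P(m_{Q/2}(\tau)>0)\le C_1\,\E m_Q(\tau)/(L^3h(L))$;
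\item if $m_Q(\tau)\le\vartheta L^3h(L)$ a.s., then $\E m_{Q/4}(\tau)\le2^{-7}\E m_Q(\tau)$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:H}. Write $R_T^*:=0\vee\sup_{t\le T}R(w_t)$.

\begin{lemma}\label{lem:tail}
Under the conditions of Proposition \ref{prop:hit}, suppose that $b\le\lambda^2w+\kappa\1_{w>0}$ with $0<\lambda\le1/L$, and that $w_0(x)\le Ae^{-\lambda x}\1_{x\le0}$. Put $\vv:=2\lambda+2eC_1\kappa/(\lambda h(L))$. Then
\[
\P(R^*_T>\vv T+y)\le Ce^{-\lambda y},\qquad T,y\ge0,
\]
where $C$ depends only on $A,\lambda,L,h(L),C_1$. In particular, $w_0\equiv0$ implies $w\equiv0$.
\end{lemma}
\begin{proof}
Let $\Psi_{t,x}:=(A\vee h(L))e^{-\lambda(x-\vv t)}$, so that $\cH\Psi=(\lambda^2+2eC_1\kappa/h(L))\Psi$. Let $\omega(t):=\sup_{s\le t,x}e^{-|x|}(\E w_{s,x}-\Psi_{s,x})^+$, which is finite. We claim that
\[
\P(w_{t,x}>0)\le2eC_1\Psi_{t,x}/h(L)+C\omega(t)e^{|x|}.
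\]
For $x<L$ the right side exceeds $1$. For $x\ge L$ apply Proposition \ref{prop:hit}(1) to the cylinder with top $(t,x)$, which has area $2L^3$ and on which $\Psi\le e\Psi_{t,x}$. This proves the claim, and so $\E b\le\cH\Psi+C\omega(t)e^{|x|}$. The mild form and Gronwall's lemma give $\omega=0$, that is, $\E w\le\Psi$.

Now cover $[0,T]\times(\vv T+y,\infty)$, $y\ge L$, by cylinders $Q/2$ and sum the bounds of Proposition \ref{prop:hit}(1). The last assertion follows by applying the result to all translates of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(b)]
Let $\bar\gamma:=\gamma_0\vee\frac12$, $g:=f^+\1_{[0,1]}$ and
\[
\varsigma(z):=\e\inf_{0<y\le z_0}\sigma(y)\big(1\vee(z/y)^{\bar\gamma}\big).
\]
This function has the required monotonicity, and $\varsigma\le\e\sigma\le K\varsigma$ by (A1).

We first check the dichotomy in Proposition \ref{prop:hit}. Suppose that the integral in (A2) is finite. Since $f(z)/z\le2K\int_z^{2z}f(y)y^{-2}\md y$ for $z\le z_0/2$, we have $\delta(r)\le C'r^2(1+\int_{h(r)}^{z_0}f(y)y^{-2}\md y)$. For $r_j=8^{-j}L$ we have $\sum_{j:h(r_j)\le y}r_j^2\le2\ell(y)^2$. Hence $\sum_j\delta(r_j)<\infty$.

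Let $\rho:=(\delta_*/K)^{1/2}$, and take $C$ so large that $\rho':=(K/C)^2\le\rho$. We may assume that $\lambda:=\Lambda(\e/C)$ is finite. Put $L:=\rho/\lambda$ and $L':=\rho'/\lambda$. By \eqref{eq:Lambda},
\[
f(z)/z\le\lambda^2\vee\big(\e\sigma(z)/(Cz)\big)^4,\qquad z\in(0,1].
\]
For small $\e$ we have $\lambda^2\ge f(z_0)/z_0$. Therefore, for small $\e$, we have $L\le\ell(z_0)$ and $f(z)\le\lambda^2z$ on $[z_0,1]$. On $(0,z_0]$ we have $f(z)/z\le(\lambda\vee(\rho'/\ell(z)))^2$. Together with $f\le Kf(h(r))$ on $[0,h(r)]$, these bounds give
\[
\sup_{r\le L}\delta(r)\le K\rho^2=\delta_*,\qquad f(z)\le\lambda^2z+K\lambda^2h(L')\1_{z>0}.
\]
After a translation, Lemma \ref{lem:tail} applies. By \eqref{eq:h}, $\vv\le(2+2eC_1K\sqrt{\rho'/\rho})\lambda$, which is at most $(2+\eta)\lambda$ for large $C$. Take $T=n$ and $y=\sqrt n$, and use the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Proposition \ref{prop:hit}}\label{sec:H}
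Write $\cG_B(\tau):=\E\iint_Bg(w_{s,y})\1_{s\le\tau}\md s\md y$. We first treat the drift as an external source.

\begin{lemma}\label{lem:step}
For every $\eta\in(0,1)$ there is $\vartheta=\vartheta(\eta,\bar\gamma)\in(0,1)$ with the following property. If $Q$ is admissible with radius $r\le\ell(z_0)$, and $m_Q(\tau)\le\vartheta r^3h(r)$ a.s., then
\[
\E m_{Q/4}(\tau)\le\eta\,\E m_Q(\tau)+2r^2\cG_{Q/2}(\tau).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:scale} with $h=h(r)$ and a translation, we may assume that $Q=(-1,0]\times(-1,1]$, that $\tau\in[-1,0]$, that $m_Q(\tau)\le\vartheta$, and that $|a|\ge w^{\bar\gamma}$ where $w\le1$. Fix a smooth $\varphi:Q\to[0,1]$ that equals $1$ on $\frac38Q$ and vanishes outside $\frac7{16}Q$. Below, $C_0\ge1$ depends only on $\varphi$.

\emph{Step 1.} The process $Y_s:=\int\varphi_{s,y}w_{s,y}\md y$ is non-negative and starts from $0$. Its martingale part $M$ satisfies $\md\langle M\rangle_s=\int\varphi^2a^2\md y\,\md s$. The positive part of its drift, integrated up to $\tau$, has mean at most
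\[
J:=C_0\E m_Q(\tau)+\cG_{Q/2}(\tau).
\]
Let $\alpha>0$ and $\tau':=\tau\wedge\inf\{s:Y_s\ge\alpha\}$. Then $\P(\tau'<\tau)\le J/\alpha$, so
\begin{equation}\label{eq:s1}
\E[m_{Q/4}(\tau)-m_{Q/4}(\tau')]\le\vartheta J/\alpha .
\end{equation}
For $\beta\in[0,1)$ and $\kappa>0$, let $\Phi(0)=0$ and $\Phi'(y)=(\alpha+\kappa)^{1-\beta}-(y+\kappa)^{1-\beta}$. Both $\Phi$ and $\Phi'$ are non-negative on $[0,\alpha]$. Apply It\^o's formula to $\Phi(Y_{\tau'})$, take expectations and let $\kappa\downarrow0$. This gives
\begin{equation}\label{eq:qv}
\E\int_{-1}^{\tau'}Y_s^{-\beta}\md\langle M\rangle_s\le\frac{2\alpha^{1-\beta}}{1-\beta}J .
\end{equation}

\emph{Step 2.} Take $\beta=2\bar\gamma-1$. On $Q/4$, where $0<w\le1$, we have $w\le\frac\eta2Y+(\frac\eta2Y)^{-\beta}a^2$. Hence
\begin{equation}\label{eq:s2}
\E\iint_{Q/4}w\1_{w\le1,\,s\le\tau'}\le\frac\eta2\E m_Q(\tau)+\Big(\frac2\eta\Big)^{\beta}\frac{2\alpha^{1-\beta}}{1-\beta}J .
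\end{equation}

\emph{Step 3.} For $(t,x)\in Q/4$, test the equation against $\varphi_{s,y}G_{s,y;t,x}$. For $s<t$, the function $(\partial_s+\partial_y^2)(\varphi G)$ vanishes on $\frac38Q$ and is bounded by $C_0$. So, on $\{t\le\tau'\}$, we have $w_{t,x}\le C_0\vartheta+S_{t,x}+Z_{t,x}$, where
\[
S:=\iint\varphi G\,g(w)\1_{s\le\tau'}\md s\md y,\qquad Z:=\iint\varphi G\,a\1_{s\le\tau'}W(\md s\md y).
\]
If $C_0\vartheta\le1/2$, it follows that $w\1_{w>1}\le4S+16Z^2$. We have $\iint_{Q/4}G\,\md t\md x\le1/16$ and $\iint_{Q/4}G^2\md t\md x\le1$. By \eqref{eq:qv} with $\beta=0$,
\begin{equation}\label{eq:s3}
\E\iint_{Q/4}w\1_{w>1,\,s\le\tau'}\le\cG_{Q/2}(\tau)+32\alpha J .
\end{equation}

\emph{Final step.} Add \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}. Choose first $\alpha$ and then $\vartheta$ so that the total coefficient of $J$ is at most $\eta/(2C_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hit}]
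Fix $\eta:=2^{-11}8^{-3-1/(2-2\bar\gamma)}$ and the corresponding $\vartheta$, and require $\delta_*\le2^{-18}\eta\vartheta$. Put $r_j:=8^{-j}L$, $h_j:=h(r_j)$, $\delta_j:=\delta(r_j)$ and $\hat\delta_i:=\sum_{j>i}2^{i+1-j}\delta_j$. Fix $n$ and define
\[
\cE(Q):=\E\iint_Qg(w)\1_{w\le h_n},\qquad e_k:=\prod_{k<i<n}(1+2^{26}\vartheta^{-1}\hat\delta_i).
\]
We show by downward induction on $k\le n$ that, for all admissible $Q$ of radius $r_k$ and all $\tau$,
\begin{equation}\label{eq:ind}
\cG_{Q/2}(\tau)\le\frac\eta2r_k^{-2}\E m_Q(\tau)+e_k\cE(Q).
\end{equation}
For $k=n$ this follows from
\begin{equation}\label{eq:base}
g(w)\le\delta_nr_n^{-2}w+g(w)\1_{w\le h_n}.
\end{equation}
Let $k<n$, and assume \eqref{eq:ind} for the indices $k+1,\dots,n$.

\emph{Step 1.} For $j>k$, partition $Q/2$ into cylinders of radius $r_j/8$, the \emph{cells of generation $j$}. Each cell $I$ has $2^9$ children $I'$, and $8I'\subset2I$. Within one generation, the cylinders $8I$ lie in $Q$ and cover each point at most $2^9$ times. Let $\hat I$ denote the parent of $I$, with the convention $\tau_{\hat I}:=\tau$ in generation $k+1$. For $I$ of generation $j$ set
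\[
\tau_I:=\tau_{\hat I}\wedge\inf\{s:m_{8I}(s)\ge\vartheta r_j^3h_j\},\qquad S_j:=\sum_I\E m_{8I}(\tau_{\hat I}).
\]
Then $S_{k+1}\le2^9\E m_Q(\tau)$. Apply Lemma \ref{lem:step} and the induction hypothesis to $(8I,\tau_I)$. For $k<j<n$ this gives
\begin{equation}\label{eq:rec}
S_{j+1}\le2^9\sum_I\E m_{2I}(\tau_I)\le2^{10}\eta S_j+2^{19}e_jr_j^2\cE(Q).
\end{equation}
Thus $s_j:=r_j^{-2}S_j$ satisfies $s_{j+1}\le\frac12s_j+2^{25}e_j\cE(Q)$, and
\begin{equation}\label{eq:sum}
\sum_{j=k+1}^n\delta_js_j\le2^{16}\delta_*r_k^{-2}\E m_Q(\tau)+2^{25}\cE(Q)\sum_{k<i<n}\hat\delta_ie_i .
\end{equation}

\emph{Step 2.} At a point $(s,y)$ lying in the cells $I_{k+1}\supset\dots\supset I_n$,
\[
\1_{s\le\tau}=\sum_{k<j<n}\1\{\tau_{I_j}<s\le\tau_{\hat I_j}\}+\1\{s\le\tau_{\hat I_n}\}.
\]
If $\tau_I<\tau_{\hat I}$, then $|I|h_j\le\vartheta^{-1}m_{8I}(\tau_{\hat I})$. Since $g(w)\le\delta_jr_j^{-2}(w+h_j)$,
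\[
\iint_Ig(w)\1\{\tau_I<s\le\tau_{\hat I}\}\le2\vartheta^{-1}\delta_jr_j^{-2}m_{8I}(\tau_{\hat I}).
\]
Using \eqref{eq:base} in generation $n$, we obtain
\[
\cG_{Q/2}(\tau)\le2\vartheta^{-1}\sum_{j=k+1}^n\delta_js_j+\cE(Q).
\]
Now \eqref{eq:ind} follows from \eqref{eq:sum}, because $e_k=1+2^{26}\vartheta^{-1}\sum_{k<i<n}\hat\delta_ie_i$.

\emph{Step 3.} Let $n\to\infty$. If $\sum\delta_j<\infty$, then $e_k$ stays bounded, and $\cE(Q)\to0$ by dominated convergence since $g(0)=0$. If $g(z)=O(z^{p_0})$, then $\cE(Q)=O(8^{-np_0/2})$ by \eqref{eq:h}, while $e_k\le(1+2^{27}\delta_*/\vartheta)^n$. In this case we also require $1+2^{27}\delta_*/\vartheta<8^{p_0/2}$. In both cases \eqref{eq:ind} holds for every $k$ without its last term. With Lemma \ref{lem:step}, this proves (2).

\emph{Final step.} Take $k=0$. Now \eqref{eq:rec} reads $S_{j+1}\le2^{10}\eta S_j$ for all $j\ge1$. By \eqref{eq:h} and the choice of $\eta$,
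\[
\P(\tau_I<\tau\text{ for some }I)\le\sum_{j\ge1}\frac{S_j}{\vartheta r_j^3h_j}\le\frac{2S_1}{\vartheta r_1^3h_1}\le C_1\frac{\E m_Q(\tau)}{L^3h(L)} .
\]
Off this event, summing over generation $j$ gives $m_{Q/2}(\tau)\le CL^3h_j$ for every $j$. So $m_{Q/2}(\tau)=0$, which proves (1).
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:S}
We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite[Section 1.5]{BGT}. They imply (A1) and (A2). Also $z^3f(z)/\sigma(z)^4\to0$ as $z\to0$, so $\Lambda$ is finite.

\begin{proof}[Proof of Theorem \ref{thm:2} for $p=1$]
Take $C\ge1$ from Theorem \ref{thm:1}(b). Choose $y_\e$ with $y_\e^3f(y_\e)\ge(\e/C)^4\sigma(y_\e)^4$ and $f(y_\e)/y_\e\sim\Lambda(\e/C)^2$. The last quantity tends to infinity, so $y_\e\to0$. Let $z=Ay_\e$ with $A$ fixed. Then $f(y)/y\sim\Lambda(\e/C)^2$ uniformly on $[\theta z,z]$ for any fixed $\theta$, and
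\[
\limsup_{\e\to0}\ \e^4\sup_{[0,z]}\sigma^4\big/\big(z^3f(z)\big)\le C^4A^{-4(1-\gamma)} .
\]
For large $A$ this shows that $\Lambda(\e)\sim\Lambda(\e/C)$. It also shows that Proposition \ref{prop:low} applies with $\vv=2-\eta$ and $\lambda=(1-\eta)\Lambda(\e)$. Hence $V\sim2\Lambda(\e)$.
\end{proof}

From now on $p<1$. Let $z_\e$ be the smallest positive root of $z^3f(z)=\e^4\sigma(z)^4$. Then $z_\e\to0$. Since $f(z)/z$ has negative index, $\Lambda(\e)^2\sim f(z_\e)/z_\e$. Apply \eqref{eq:scale} with $h=z_\e$ and $r^2=z_\e/f(z_\e)$. We obtain a $[0,1/z_\e]$-valued solution of
\begin{equation}\label{eq:resc}
\partial_tu=\partial_x^2u+f_\e(u)+\sigma_\e(u)\dot W,\qquad f_\e(z):=\frac{f(z_\e z)}{f(z_\e)},\quad\sigma_\e(z):=\frac{\sigma(z_\e z)}{\sigma(z_\e)} .
\end{equation}
We must show that its speeds tend to a constant $c_{p,\gamma}$. The coefficients converge locally uniformly to $z^p$ and $z^\gamma$, and we regard \eqref{eq:lim} as the case $\e=0$.

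Fix $\beta\in(p\vee\gamma,1)$, $p_0\in(0,p)$ and $\bar\gamma\in(\gamma,1)\cap[\frac12,1)$ with $p_0>4\bar\gamma-3$. For all small $\e\ge0$,
\[
|f_\e|+\sigma_\e\le C(1+z)^\beta,\qquad f_\e\le C(z^{p_0}+z),\qquad\sigma_\e\ge z^{\bar\gamma}/C\ \text{ on }[0,1].
\]
For $g=C(z^{p_0}+z)$, $\varsigma=z^{\bar\gamma}/C$ and $z_0=1$, we have $\delta(r)=O(r^2h(r)^{p_0-1})\to0$. So Proposition \ref{prop:hit} applies with one fixed $L\le1$, and Lemma \ref{lem:tail} applies with $\lambda=1$, uniformly in $\e$. Taking $C$ large, they also apply to every $w\ge0$ with
\begin{equation}\label{eq:D}
b\le w^p,\qquad|a|\ge(1-2^{-\gamma})w^\gamma .
\end{equation}

Fix an integer $N\ge2/(1-\beta)$, and define
\[
F(x):=(x^-)^N,\qquad X(\phi):=\inf\{a:\phi\le F(\cdot-a)\},\qquad X^*_T:=0\vee\sup_{t\le T}X(u_t).
\]
Let $\mathcal S$ be the set of continuous $\phi\ge0$ with $X(\phi)<\infty$. Clearly $R^*_T\le X^*_T$.

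\begin{lemma}\label{lem:mom}
Uniformly over small $\e\ge0$, solutions of \eqref{eq:resc} with $u_0\le F$, $T\ge1$, $t\le T$ and $y\ge0$,
\[
\|u_{t,x}\|_q\le C_q(\sqrt T+x^-)^N,\quad\P(R_T^*>CT+y)\le Ce^{-y},\quad\|X_T^*-R_T^*\|_2\le CT^{3/4}.
\]
\end{lemma}
\begin{proof}
The second bound is Lemma \ref{lem:tail}. Put $\varpi(x):=\sqrt T+x^-$ and $\mathsf m:=\sup_{t\le T,x}\|1+u_{t,x}\|_q/\varpi(x)^N$, which is finite by (F2). We have $\varpi(y)\le\varpi(x)(1+|x-y|/\sqrt T)$ and $N\beta\le N-2$. So the Burkholder inequality gives
\[
\|u_{t,x}-P_tu_0(x)\|_q\le C\mathsf m^\beta T\varpi(x)^{N-2}.
\]
Also $P_tF\le F+CT\varpi^{N-2}$. Hence $\mathsf m\le C+C\mathsf m^\beta$, which is the first bound.

By Kolmogorov's criterion, the last display also holds for the supremum over each box $[0,T]\times[j\sqrt T,(j+1)\sqrt T]$. Summing eighth moments with weights $(1+|j|)^{-2}$, we find $\Xi\ge1$ with $\|\Xi\|_8\le C$ such that
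\[
u_{t,x}\le F(x)+\Xi\,T\varpi(x)^{N-2}(1+|x|)^{1/4},\qquad t\le T,\ x\in\R .
\]
Let $a:=\Xi\,T^{4/7}(1+R_T^*)^{1/8}$, so that $a\ge\sqrt T$ and $a^{7/4}\ge\Xi T$. For $x\le0$ the error term is at most $a(a+|x|)^{N-1}\le F(x-a)-F(x)$. For $0\le x\le R_T^*$ it is at most $a^N$. Thus $X_T^*\le R_T^*+a$, and the third bound follows.
\end{proof}

The next proposition is proved in Section \ref{sec:C}.

\begin{proposition}\label{prop:coup}
\begin{enumerate}
\item For $\phi\in\mathcal S$, all solutions of \eqref{eq:lim} from $\phi$ have the same law $\P_\phi$.
\item If $v_0\le u_0$ in $\mathcal S$, the two solutions can be coupled in one filtration so that $D:=u-v$ is a non-negative solution with drift $u^p-v^p$ satisfying \eqref{eq:D}.
\item Let $\e_n\downarrow0$, and let $u^n$ solve \eqref{eq:resc} with $\e=\e_n$ and $u^n_0\ge\phi\in\mathcal S$. Then there are random fields $v^n\le u^n$ whose laws converge to $\P_\phi$.
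\end{enumerate}
\end{proposition}

In particular, \eqref{eq:lim} is strong Markov and monotone. Under $\P_F$ we have $u_S\le F(\cdot-X_S^*)$. So, given the past at time $S$, the increment $X^*_{S+T}-X_S^*$ is stochastically at most $X_T^*$. By subadditivity,
\begin{equation}\label{eq:c}
c_{p,\gamma}:=\lim_{T\to\infty}\E_FX_T^*/T
\end{equation}
exists and is finite. Fix $\beta$ and $N$ once and for all as functions of $(p,\gamma)$, and abbreviate $c_*:=c_{p,\gamma}$. Domination by sums of independent copies of $X_T^*$ gives $\limsup_t\E_F(X_t^*/t-c_*)^+\le\E_FX_T^*/T-c_*$ for every $T$. With \eqref{eq:c} and Lemma \ref{lem:mom}, this yields
\begin{equation}\label{eq:lln}
R_t^*/t\to c_*\quad\text{in }L^1(\P_F).
\end{equation}
The following is proved in Section \ref{sec:G}.

\begin{proposition}\label{prop:seed}
Suppose $c_*>0$, and let $\eta\in(0,1)$. There is a compactly supported $\Gamma\in\mathcal S$ with $R(\Gamma)=0$ such that, for every $H>0$ and all large $T$,
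\begin{equation}\label{eq:seed}
\P_\Gamma\big(u_T>H\text{ on }[x,x+H]\text{ for some }x>(1-\eta)c_*T\big)>1-\eta .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:2} for $p<1$]
\emph{Step 1.} Fix $T\ge1$. Let $\e_n\downarrow0$, and let $u^n$ solve \eqref{eq:resc} with $u_0^n\le F$. We show that
\begin{equation}\label{eq:usc}
\limsup_n\E R^*_{T+1}(u^n)\le\E_FR_T^*+C,
\end{equation}
with $C$ independent of $T$. By (F2) we may assume that $u^n$ converges in law, on the time interval $[1,T+1]$, to a solution $u$ of \eqref{eq:lim}. Fatou's lemma and Lemma \ref{lem:mom} give $\E X(u_1)^+\le C$. By Proposition \ref{prop:coup}, the variable $\bar R:=\sup_{1\le t\le T+1}R(u_t)^+$ has mean at most $\E_FR_T^*+C$.

Let $0\le y<y'$, $B:=[1,T+1]\times[y,y']$ and $B':=[2,T+1]\times[y+2,y'-2]$. Stop when $m_B$ reaches $\kappa$ and apply Proposition \ref{prop:hit}(1). This gives
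\[
\P(u^n\not\equiv0\text{ on }B')\le C\kappa+\P\Big(\iint_Bu^n\ge\kappa\Big).
\]
The upper limit of the last term is at most $\P(\bar R>y)$. Let $\kappa\to0$ and $y'\to\infty$, using the uniform tails in Lemma \ref{lem:mom}. We get $\limsup_n\P(\sup_{2\le t\le T+1}R(u^n_t)>y+2)\le\P(\bar R>y)$. Integration in $y$, together with $\E R_2^*(u^n)\le C$, proves \eqref{eq:usc}.

\emph{Step 2.} Let $\eta\in(0,1/2)$. By \eqref{eq:usc}, \eqref{eq:lln} and Lemma \ref{lem:mom}, there is $T$ such that, for all small $\e$, every solution with $u_0\le F$ has $\E X_T^*\le(c_*+\eta)T$. Translate a front solution so that $u_0\le F$. By (F1), the increments $X^*_{(k+1)T}-X^*_{kT}$ have conditional means at most $(c_*+\eta)T$ and bounded second moments. The martingale law of large numbers gives $\limsup R(u_t)/t\le c_*+\eta$ a.s.

\emph{Step 3.} Let $z$ be large and fixed, and put $\lambda^2:=z^{p-1}/2$. Since $p>4\gamma-3$, we have $z^{2\gamma}=o(\lambda z^2)$ as $z\to\infty$. So Proposition \ref{prop:low}, with $\vv=1$, applies to \eqref{eq:resc} for all small $\e$. With Step 2 this shows that $c_*\ge\lambda>0$.

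Take $\Gamma$ from Proposition \ref{prop:seed}, supported in $[-A,0]$. With $c$ from Proposition \ref{prop:low}, choose $z$ so that $cz\ge\max\Gamma$ and $c/\lambda\ge A$. Then choose $H\ge z$ with $c^{-1}e^{-c\lambda H}\le\eta$, and then $T$ satisfying \eqref{eq:seed}. The event in \eqref{eq:seed} is open and increasing. By Proposition \ref{prop:coup}(3), for all small $\e$ it has probability at least $1-\eta$ for every solution of \eqref{eq:resc} with $u_0\ge\Gamma$.

\emph{Final step.} For a front solution put
\[
J_t:=\max\{x:u_t\ge\Gamma(\cdot-x)\}\le R(u_t),\qquad I_k:=\inf_{t\ge kT}J_t .
\]
The sequence $I_k$ is non-decreasing, and $I_0>-\infty$ a.s.\ by Proposition \ref{prop:low}. Given $\mathcal F_{kT}$, with probability at least $1-\eta$ we have $u_{(k+1)T}>H$ on an interval of length $H$ to the right of $J_{kT}+(1-\eta)c_*T$. In that case apply Proposition \ref{prop:low} from this interval, and call the resulting time $\zeta_k$. If $\zeta_k=\infty$, then
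\begin{equation}\label{eq:gain}
I_{k+1}\ge I_k+(1-\eta)c_*T .
\end{equation}
Let $B_k$ be the event that there is no such interval or that $\zeta_k\le\sqrt k$. Since $\sum_k\P(\sqrt k<\zeta_k<\infty)<\infty$, a.s.\ \eqref{eq:gain} holds for all large $k$ for which $B_k$ fails.

We have $\P(B_k|\mathcal F_{kT})\le2\eta$ and $B_k\in\mathcal F_{(k+1)T+\sqrt k}$. Hence the sum $\sum_{k\le n}(\1_{B_k}-\P(B_k|\mathcal F_{kT}))$ has second moment $O(n^{3/2})$. By the Borel--Cantelli lemma along $n=j^4$, it is a.s.\ $o(n)$. Therefore $\liminf R(u_t)/t\ge(1-2\eta)(1-\eta)c_*$ a.s.
\end{proof}

\section{Proof of Proposition \ref{prop:coup}}\label{sec:C}
We need uniqueness without drift. For $\gamma>1/2$ this is Mytnik's theorem. Weak well-posedness for concave diffusion coefficients is the subject of the recent preprint \cite{Con}, and we claim no novelty for the next lemma. We prove the case $\gamma\le1/2$ in the form needed here, using Ethier's idea \cite{Et} of differentiating the backward equation.

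\begin{lemma}\label{lem:uniq}
Let $\gamma\in(0,1)$. Non-negative solutions of $\partial_tv=\partial_x^2v+v^\gamma\dot W$ with a given continuous, compactly supported initial value are unique in law.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:tail} and reflection, the support of $v$ is bounded on bounded time intervals. For $\gamma\in(1/2,1)$, uniqueness in law among non-negative, rapidly decreasing solutions is proved in \cite{My}. Let $\gamma\le1/2$. By (F1), it suffices to determine $\E e^{-\langle v_T,\phi\rangle}$ for $0\le\phi\in C_c^\infty(\R)$.

\emph{Step 1.} Let $A$ be a large integer. Choose a smooth concave function $\mathsf a$ on $[0,2A]$ that vanishes at both ends and satisfies $|\mathsf a(y)-y^{2\gamma}|\le A^{-2}$ on $[0,A]$. Let $\varepsilon=1/n$, let $\mathbb T:=\varepsilon\mathbb Z/4A\mathbb Z$, and let $\Delta$ be the discrete Laplacian of mesh $\varepsilon$. On the cube $[0,2A]^{\mathbb T}$ consider
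\[
\mathcal L:=\sum_i\Big((\Delta y)_i\partial_i+\frac{\mathsf a(y_i)}{2\varepsilon}\partial_i^2\Big).
\]
The zeros of $\mathsf a$ are simple and the drift points weakly inwards, so $\mathcal L$ is a generalized Kimura operator. For such operators, smooth initial data give solutions of $\partial_t\Phi=\mathcal L\Phi$ that are smooth up to the boundary \cite{EM}. Take $\Phi(0,y)=\exp(-\varepsilon\sum_i\phi(i)y_i)$.

\emph{Step 2.} For $J=(j_1,\dots,j_k)\in\mathbb T^k$, $k\le3$, put $\Phi_J:=\varepsilon^{-k}\partial_{j_1}\cdots\partial_{j_k}\Phi$. Let $\Delta_J$ be the discrete Laplacian in the indices. Then
\begin{align*}
\partial_t\Phi_J={}&(\mathcal L+\Delta_J)\Phi_J+\frac1{2\varepsilon}\sum_l\mathsf a'(y_{j_l})\partial_{j_l}\Phi_J+\frac1{2\varepsilon}\sum_{l<l'}\1_{j_l=j_{l'}}\mathsf a''(y_{j_l})\Phi_J\\
&+\frac1{2\varepsilon^2}\1_{\{k=3,\ j_1=j_2=j_3\}}\mathsf a'''(y_{j_1})\Phi_{j_1j_1}.
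\end{align*}
The new first-order terms point inwards, and $\mathsf a''\le0$. So the maximum principle applies.

Let $\varrho_t:=1\wedge(\varepsilon/\sqrt t)$ and $\mathsf l:=\log(1/\varepsilon)$. In this step constants may depend on $A,T,\phi$. For $t\le T$, the entries of $e^{t\Delta}$ are $O(\varrho_t)$, and their first and second differences have $\ell^1$ norms $O(\varrho_t)$ and $O(\varrho_t^2)$. The maximum principle for $k=2$, and then for $k=3$, gives
\[
|\Phi_{ij}|\le\|\phi\|_\infty^2,\qquad|\Phi_{ijl}|\le C+C\varepsilon^{-2}\int_0^T\varrho_t^2\md t\le C\mathsf l .
\]
The contraction $e^{t\mathcal L}$ commutes with differences in the indices. So Duhamel's formula for $\mathcal L+\Delta_J$, with $k=1$ and $k=2$, gives
\begin{align*}
|(\Delta\Phi_\cdot)_i|&\le C+C\varepsilon^{-2}\int_0^T\varrho_t^2\md t\le C\mathsf l,\\
|\Phi_{i,j+\varepsilon}-\Phi_{ij}|&\le C\varepsilon+C\int_0^T(\mathsf l\varrho_t+\varepsilon^{-1}\varrho_t^2)\md t\le C\varepsilon\mathsf l .
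\end{align*}

\emph{Final step.} Let $\tau$ be the first time that $v$ exceeds $A$ or its support leaves $[-A,A]$. Let $e_i$ be the piecewise linear hat functions of the lattice, and put $Y_i(t):=\varepsilon^{-1}\langle v_t,e_i\rangle$. Before $\tau$, the drift of $\Phi(T-t,Y(t))$ is
\[
\varepsilon\sum_i(\Delta\Phi_\cdot)_i(v_{t,i}-Y_i)+\frac12\sum_{i,j}\Phi_{ij}\langle v_t^{2\gamma},e_ie_j\rangle-\frac\varepsilon2\sum_i\Phi_{ii}\,\mathsf a(Y_i).
\]
By \eqref{eq:G}, $\E|v_{t,i}-Y_i|\le C\varepsilon^{1/2}(1+t^{-1/4})$. So the first sum is negligible as $\varepsilon\to0$. In the second we may replace $\Phi_{ij}$ by $\Phi_{ii}$, by Step 2, and use $\sum_je_j=1$. By continuity of $v$, what remains is asymptotically at most $\frac12\|\phi\|_\infty^2\cdot4A\cdot A^{-2}$ in absolute value. Hence
\[
\limsup_{\varepsilon\to0}\big|\E e^{-\langle v_T,\phi\rangle}-\Phi(T,Y(0))\big|\le2T\|\phi\|_\infty^2/A+\P(\tau\le T).
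\]
The number $\Phi(T,Y(0))$ is the same for all solutions. Let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coup}]
\emph{Step 1.} We show that Lemma \ref{lem:uniq} remains true with the drift $g_n(v):=v^p\wedge nv$. Let $\mathsf h:=g_n(v)v^{-\gamma}\1_{v>0}\le nv^{1-\gamma}$, and let $\tau_j$ be the time at which $\iint\mathsf h^2$ reaches $j$. Let $\mathrm Q_j$ be the Girsanov measure that removes the drift up to $\tau_j$. Under $\mathrm Q_j$, the mean of $v_t$ is at most $e^{nt}P_tv_0$ and its moments are bounded, uniformly in $j$. By H\"older's inequality, $\iint_0^T\mathsf h^2$ has bounded mean, so $\mathrm Q_j(\tau_j\le T)\to0$. Thus the Girsanov density is a true martingale and defines an equivalent measure $\mathrm Q$ on $\mathcal F_T$. Under $\mathrm Q$ there is no drift, and $\md\P/\md\mathrm Q$ is a fixed functional of $v$. So the law of $v$ is determined.

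\emph{Step 2.} We construct minorants. Let $u\ge0$ be a solution with continuous coefficients $(f_*(u),\sigma_*(u))$, and let $0\le v_0\le u_0$. Let $A(x,z,y)$ and $g(y)$ be continuous for $0\le y\le z$, with
\[
A(x,z,0)=g(0)=0,\qquad A(x,z,z)=\sigma_*(z),\qquad0\le f_*-g\le C .
\]
Assume that their oscillations over unit intervals in $y$ are uniformly bounded. Define
\[
A_k(t,x,v):=k\int_v^{v+1/k}A(x,u_{t,x},y^+\wedge u_{t,x})\,\md y,
\]
and define $B_k$ from $g$ in the same way. These are Lipschitz in $v$, so (F3) gives a solution $v^k$ from $v_0$, driven by the same noise as $u$. The coefficients vanish at $v=-1/k$, and equal $(g(u),\sigma_*(u))$ at $v=u$. Applying the positivity in (F3) to $v^k+1/k$ and to $u-v^k$, we get $-1/k\le v^k\le u$.

\emph{Step 3.} Let $u$ solve \eqref{eq:lim}, and let $g$ be $g_n$ or $y^p$. In the definition of $A_k$ take
\[
A:=y^\gamma\varrho+\sqrt2\sin(kx)\big(k\wedge y^\gamma\sqrt{1-\varrho^2}\big),\qquad\varrho:=1-(1-y/z)^{2\gamma}.
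\]
The linear growth bounds are uniform in $k$, so $(u,v^k)$ has a limit point $(u,v)$ in law, with $0\le v\le u$. By the Riemann--Lebesgue lemma, the martingale measures of $u$ and $v$ have variance densities $u^{2\gamma}$ and $v^{2\gamma}$, and covariance density $\varrho u^\gamma v^\gamma$. So $v$ is a solution with coefficients $(g(v),v^\gamma)$, and $D=u-v$ has variance density
\[
(u^\gamma-v^\gamma)^2+2(v/u)^\gamma D^{2\gamma}\ge(1-2^{-\gamma})^2D^{2\gamma}.
\]
For the inequality, use the first term if $v\le u/2$ and the second otherwise. When $g(y)=y^p$, the drift of $D$ is $u^p-v^p\le D^p$, so \eqref{eq:D} holds.

\emph{Final step.} Given a solution $u$ from $\phi\in\mathcal S$, apply Step 3 with $g_n$ and compactly supported initial values increasing to $\phi$. By Step 1, the law of the resulting field $v^{(n)}$ does not depend on the choice of $u$. In any limit point $(u,v)$ of $(u,v^{(n)})$, the difference starts from $0$ and satisfies \eqref{eq:D}. It vanishes by Lemma \ref{lem:tail}. So $v^{(n)}$ converges in law to $u$, which proves (1). Step 3 with $g(y)=y^p$ now gives (2). For (3), use Step 2 with $A=\sigma_{\e_n}(y)$, $g=f_{\e_n}$, $v_0=\phi$ and $k=n$, and conclude by (F2) and (1).
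\end{proof}

\section{Proof of Proposition \ref{prop:seed}}\label{sec:G}
We first show that a large bump keeps growing.

\begin{lemma}\label{lem:grow}
Let $\alpha\in\{p,\gamma\}$ and $\mu:=1/(1-\alpha)$. There are $\nu\in(1/2,1)$ and $c>0$ with the following property. Write $s=S+t$ and $\cO:=\{0\le t\le t_1,\ |x|\le s^\nu\}$, where $t_1\le\infty$. Let $u\ge0$ be a solution with $a=u^\gamma$ and $b\ge u^\alpha$ on $\cO$, and with $u_0\ge S^\mu$ on $[-S^\nu,S^\nu]$. Then, uniformly in $u$ and $t_1$,
\[
\P\big(u_{t,x}\ge cs^\mu\text{ for all }t\le t_1,\ |x|\le s^\nu/2\big)\to1\qquad\text{as }S\to\infty .
\]
\end{lemma}
\begin{proof}
Since $\alpha>4\gamma-3$, we can choose $\nu\in(1/2,1)$ and $\kappa$ with $\mu\gamma+\frac14<\kappa<\mu(2-2\nu)$. Apply Lemma \ref{lem:bar} with
\[
\psi:=s-x^2s^{1-2\nu},\qquad\xi:=c_0\psi^\mu-2s^\kappa,\qquad\bar\xi:=s^\mu,
\]
where $c_0\in(0,1)$ satisfies $(c_0/2)^\alpha>4c_0\mu$. On a unit square where $s\in[j,j+1]$, Kolmogorov's criterion gives $\|\sup|Z|\|_q\le C_qj^{\mu\gamma+1/4}$. Only $O(j)$ such squares are needed to cover $\cO$. Taking $q$ large, we see that $|Z|\le s^\kappa$ on $\cO$ with probability tending to $1$. On this event, $u>\xi+Z$ on the bottom and the lateral sides.

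We have $\cH\psi\le4$, so
\[
\cH\xi<c_0\mu\psi^{\mu-2}\big(4\psi-(\mu-1)(\partial_x\psi)^2\big).
\]
Where $\psi\le s/2$, we have $(\partial_x\psi)^2\ge2s^{2-2\nu}$. Hence $\cH\xi<0$ where $0<\psi\le\frac12(1\wedge(\mu-1))s^{2-2\nu}$. For larger $\psi$ we have $c_0\psi^\mu\ge6s^\kappa$ if $S$ is large. There, $u=\xi+Z$ implies $u\ge c_0\psi^\mu/2$, and so $u^\alpha>4c_0\mu\psi^{\mu-1}>\cH\xi$. In both cases $u=\xi+Z$ implies $u<\bar\xi$. Thus $u>c_0\psi^\mu-3s^\kappa$ on $\cO$. Finally, $\psi\ge3s/4$ for $|x|\le s^\nu/2$.
\end{proof}

\begin{lemma}\label{lem:irr}
For $m_0,H>0$ there are $t_*,\pi_0>0$ such that $\P_\phi(u_{t_*}\ge H\text{ on }[-H,H])\ge\pi_0$ for all $\phi\in\mathcal S$ with $\int_{-1}^1\phi\ge m_0$.
\end{lemma}
\begin{proof}
By monotonicity, assume that $\phi$ is supported in $[-2,2]$ and has mass $m_0$. The mild form shows that $\mathsf m:=\sup_{t\le1,x}\sqrt t\|u_{t,x}\|_q$ satisfies $\mathsf m\le C(1+\mathsf m^p+\mathsf m^\gamma)$. So $\mathsf m\le C$, and the laws of $u_1$ on $[-1,1]$ are tight. Also $\E u_{1,0}\ge P_1\phi(0)\ge cm_0$. By the Paley--Zygmund inequality, there is $z_1>0$, independent of $\phi$, with $\P_\phi(u_1\ge z_1\text{ on }[-z_1,z_1])\ge z_1$.

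It therefore suffices to obtain a positive probability from one fixed continuous $\phi_1\le z_1\1_{[-z_1,z_1]}$ that equals $z_1$ near $0$. Shifting $\dot W$ by a constant $M$ on a bounded rectangle gives an equivalent measure, under which the drift is at least $Mu^\gamma$ there. Rescale by \eqref{eq:scale} with $r=M^{-2/3}$ and $h=r^{1/(2-2\gamma)}$. The coefficients then satisfy $a=u^\gamma$ and $b\ge u^\gamma$ on the rectangle. Fix $S$ so that the probability in Lemma \ref{lem:grow}, with $\alpha=\gamma$, is at least $1/2$. For large $M$, the rescaled $\phi_1$ satisfies the hypothesis of that lemma. Finally take $t_1$ large, and take the rectangle to contain $\cO$.
\end{proof}

From here on, $\mu,\nu,c$ refer to Lemma \ref{lem:grow} with $\alpha=p$.

\begin{lemma}\label{lem:shield}
For $\eta>0$ there is a compactly supported $\Gamma\in\mathcal S$ with $\Gamma\le F$ and $R(\Gamma)=0$ such that the coupled solutions $u$ from $F$ and $v$ from $\Gamma$ agree on $\{(t,x):x\ge t^\nu\}$ with probability at least $1-\eta$.
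\end{lemma}
\begin{proof}
Take $\Gamma=F$ on $[-3S,\infty)$, and move the origin to $-2S$. Then $D_0=0$ on $[-S,\infty)$, and $v_0\ge S^N\ge S^\mu$ on $[-S^\nu,S^\nu]$. Write $s=S+t$. It suffices to show that $D=0$ on $\{x\ge s^\nu/2\}$ with probability tending to $1$ as $S\to\infty$.

\emph{Step 1.} Let $\tau$ be the first time that $v<cs^\mu$ somewhere in $|x|\le s^\nu/2$. By Lemma \ref{lem:grow}, $\P(\tau=\infty)\to1$. Before $\tau$, in this strip, $u^p-v^p\le pv^{p-1}D\le C_2D/s$. So before $\tau$ the field $s^{-C_2}D$ has drift at most
\[
u^p\1_{x\le0}+D^p\1_{x\ge s^\nu/2}.
\]
Fix $T,\kappa>0$. Let $\rho$ be the time at which the space-time integral of the second term reaches $\kappa$, and put $\tau':=\tau\wedge\rho\wedge T$.

\emph{Step 2.} We use $\E[w_{t,x};t\le\tau']\le\E P_{t-t\wedge\tau'}w_{t\wedge\tau'}(x)$ for $w=s^{-C_2}D$, and expand the right side by the mild form. By Lemma \ref{lem:mom}, both $D_0(y)$ and $\E u^p_{r,y}$, $r\le t$, are at most $C(s+|y|)^N$. For $x\ge0$, the sources in $y\le0$ therefore contribute at most $C(s+x)^{N+1}e^{-x^2/(8s)}$. The remaining source has total mass at most $\kappa$. Hence
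\[
\E\iint_{x\ge s^\nu/4}D\1_{t\le\tau'}\le C\int_S^\infty\!\!\int_{s^\nu/4}^\infty(s+x)^{C_2+N+1}e^{-x^2/(8s)}\md x\md s+T(S+T)^{C_2}\kappa .
\]
The first term, call it $\omega(S)$, tends to $0$ because $\nu>1/2$.

\emph{Final step.} Cover $\{x\ge s^\nu/2\}$ by cylinders $Q/2$, where the $Q$ have radius $L$, overlap boundedly, and lie in $\{x\ge s^\nu/4\}$. By Proposition \ref{prop:hit}(1), $D$ vanishes there up to $\tau'$, except with probability $C\omega(S)+CT(S+T)^{C_2}\kappa$. When it vanishes, $\rho>\tau'$, so $\tau'=\tau\wedge T$. Let $\kappa\to0$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seed}]
\emph{Step 1.} Take $\Gamma$ and $v$ from Lemma \ref{lem:shield} with error $\eta/4$. Given $H$, choose $S$ with $cS^\mu>H$ and $S^\nu/2\ge H$ such that the event in Lemma \ref{lem:grow} has probability at least $1-\eta/4$. Apply Lemma \ref{lem:irr} with $m_0:=\vartheta Lh(L)$ and with $S^\mu$ in place of $H$. Choose $n$ with $(1-\pi_0)^n\le\eta/4$. Put $\Delta:=\eta T/(12n)$ and, for $1\le i\le n$,
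\[
t_i:=T-3i\Delta,\qquad B_i:=[t_i+\Delta,t_i+2\Delta]\times[(1-\eta/3)c_*T,\,2c_*T].
\]
By \eqref{eq:lln} and Lemma \ref{lem:shield}, with probability at least $1-\eta/4-o(1)$ as $T\to\infty$,
\[
(1-\eta/3)c_*T\le R^*_{t_i+\Delta}(v)<R^*_{t_i+2\Delta}(v)\le2c_*T\quad\text{for all }i .
\]
On this event, $v$ does not vanish identically on any $B_i$.

\emph{Step 2.} Let $\mathcal I:=[(1-\eta/2)c_*T,\,3c_*T]$. Let $\tau_i$ be the first time $t\ge t_i$ at which $\int_{x-1}^{x+1}v_t\ge m_0$ for some $x\in\mathcal I$. Every cylinder $Q\subset[t_i,\infty)\times\mathcal I$ of radius $L$ has $m_Q(\tau_i)\le\vartheta L^3h(L)$. It is the union of $2^6$ cylinders $Q'/4$, where each $Q'$ has radius $L$ and top in $Q$. By Proposition \ref{prop:hit}(2),
\[
\E m_Q(\tau_i)\le\tfrac12\max_{Q'}\E m_{Q'}(\tau_i),
\]
provided that all the $Q'$ lie in $[t_i,\infty)\times\mathcal I$. If the top of $Q$ is in $B_i$, this can be iterated a number of times proportional to $T$. So $\E m_Q(\tau_i)$ is exponentially small in $T$. Since $O(T^2)$ cylinders $Q/2$ cover $B_i$, Proposition \ref{prop:hit}(1) gives $\P(m_{B_i}(\tau_i)>0)\to0$. With Step 1,
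\[
\P(\tau_i\le t_i+2\Delta\text{ for all }i)\ge1-\eta/4-o(1).
\]

\emph{Final step.} When $\tau_i\le t_i+2\Delta$, let $x_i$ be the smallest point of $\mathcal I$ that triggers $\tau_i$. Call trial $i$ a success if $v_{\tau_i+t_*}\ge S^\mu$ on $[x_i-S^\nu,x_i+S^\nu]$. For $\Delta\ge t_*$ the trials occupy disjoint time intervals before $T$, and each succeeds with conditional probability at least $\pi_0$. So the probability that all take place and fail is at most $\eta/4$. Apply Lemma \ref{lem:grow} at the first success. Except with probability $\eta/4$, it gives $v_T>H$ on $[x_i,x_i+H]$. The total error is at most $3\eta/4+o(1)$, which proves \eqref{eq:seed}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} C. Barnes, L. Mytnik and Z. Sun, Effect of small noise on the speed of reaction-diffusion equations with non-Lipschitz drift, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60 (2024), 2382--2414.
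\bibitem{BMS2} C. Barnes, L. Mytnik and Z. Sun, Wright--Fisher stochastic heat equations with irregular drifts, arXiv:2402.11160.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge Univ. Press, 1987.
\bibitem{BD} \'E. Brunet and B. Derrida, Shift in the velocity of a front due to a cutoff, \emph{Phys. Rev. E} 56 (1997), 2597--2604.
\bibitem{Du} R. Durrett, Oriented percolation in two dimensions, \emph{Ann. Probab.} 12 (1984), 999--1040.
\bibitem{EM} C. L. Epstein and R. Mazzeo, \emph{Degenerate Diffusion Operators Arising in Population Biology}, Ann. of Math. Stud. 185, Princeton Univ. Press, 2013.
\bibitem{Et} S. N. Ethier, A class of degenerate diffusion processes occurring in population genetics, \emph{Comm. Pure Appl. Math.} 29 (1976), 483--493.
\bibitem{Fi} R. A. Fisher, The wave of advance of advantageous genes, \emph{Ann. Eugenics} 7 (1937), 355--369.
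\bibitem{Ha} J. M. Hammersley, Postulates for subadditive processes, \emph{Ann. Probab.} 2 (1974), 652--680.
\bibitem{KPP} A. Kolmogorov, I. Petrovsky and N. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou} A 1 (1937), 1--25.
\bibitem{KT} J. Koskela and O. Tough, Well-posedness for Wright--Fisher SPDEs with measurable drift, arXiv:2609.23518.
\bibitem{Kr} N. V. Krylov, On a result of C. Mueller and E. Perkins, \emph{Probab. Theory Related Fields} 108 (1997), 543--557.
\bibitem{MMQ} C. Mueller, L. Mytnik and J. Quastel, Effect of noise on front propagation in reaction-diffusion equations of KPP type, \emph{Invent. Math.} 184 (2011), 405--453.
\bibitem{MMR} C. Mueller, L. Mytnik and L. Ryzhik, The speed of a random front for stochastic reaction-diffusion equations with strong noise, \emph{Comm. Math. Phys.} 384 (2021), 699--732.
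\bibitem{MP} C. Mueller and E. Perkins, The compact support property for solutions to the heat equation with noise, \emph{Probab. Theory Related Fields} 93 (1992), 325--358.
\bibitem{MT} C. Mueller and R. Tribe, A phase transition for a stochastic PDE related to the contact process, \emph{Probab. Theory Related Fields} 100 (1994), 131--156.
\bibitem{My} L. Mytnik, Weak uniqueness for the heat equation with noise, \emph{Ann. Probab.} 26 (1998), 968--984.
\bibitem{MW} L. Mytnik and J. Weinberger, Compact support property of super-Brownian motion with irregular drift, arXiv:2608.15616.
\bibitem{Sh} T. Shiga, Two contrasting properties of solutions for one-dimensional stochastic partial differential equations, \emph{Canad. J. Math.} 46 (1994), 415--437.
\bibitem{Con} \emph{Weak well-posedness for stochastic heat equations with degenerate concave diffusion coefficients}, preprint, arXiv:2612.20333.
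\end{thebibliography}
\end{document}
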